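\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\title{Sign changes in every power of the Borwein product modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P_n(q)=\prod_{j=1}^n(1-q^{3j-2})(1-q^{3j-1})$. The signs of the
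coefficients of $P_n(q)^p$ were known for $p\le8$. We describe them for
every integer $p\ge4$ and all large $n$, and we expand each transition
point to all orders. For large $n$, the single sign change in residue
class $2$ predicted by Berkovich and Dhar occurs exactly when
$4\le p\le15$. The only power whose number of sign changes is unbounded
in $n$ is $p=9$, where residue class $0$ has about $3n/2$ of them.
For all other $p$, and all $n$ beyond an absolute constant, each residue
class has $\frac4\pi M_np+O(1)$ sign changes, where
$M_n=\pi/18-(1+o(1))\e^{-2\pi\sqrt{n/3}}$. For large $p$ we find the
exact eventual number and show that it is reached at
$n\sim\frac3{4\pi^2}\log^2p$.
\end{abstract}

\section{Introduction and main results}
Let $n$ and $p$ be positive integers. Write $P=P_\infty$ and
\[
 P_n(q)=\prod_{j=1}^n(1-q^{3j-2})(1-q^{3j-1}),\qquad
 c_d=[q^d]P_n(q)^p,\qquad a_d=[q^d]P(q)^p.
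\]
Then $c_d=a_d$ for $d\le3n$, and we have the reciprocity
$c_d=c_{3pn^2-d}$. For $j\in\{0,1,2\}$, let $V_j(p,n)$ and $\sigma_j(p)$
count the sign changes of $(c_{3m+j})_{m\ge0}$ and $(a_{3m+j})_{m\ge0}$,
zero terms being skipped. Reciprocity gives $V_1=V_2$.

For $p\le3$ there are no sign changes. The cases $p=1,2$ are conjectures
of Borwein \cite{Andrews}, proved by Wang \cite{Wang} and by Wang and
Krattenthaler \cite{WK}; the case $p=3$ was completed by Ma \cite{Ma}.
For $4\le p\le8$, Jiang \cite{J3} proved the conjecture of Berkovich and
Dhar \cite{BD} that $V_0=0$ and $V_2=1$ for all $n$, and located the
change in an interval of length $O(n^{-2})$. For $p\ge9$, Berkovich and
Dhar \cite[Section 3]{BD} observed a more complicated pattern and raised
the problem of describing it. The infinite product was studied for
$p\le12$ by Schlosser and Zhou \cite{SZ} and by L.~Wang \cite{LW}.

We treat all powers. As in \cite{J3}, put
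\[
 F(t)=\int_0^1\log(1+\e^{-3tx}+\e^{-6tx})\,dx,\qquad
 \psi(t)=-\frac\pi{18}+\frac13\arctan\frac{\sqrt3\e^{-3t}}{2+\e^{-3t}}.
\]
On $[0,\infty)$ one has $F''>0$ and $\psi'<0$, and $\psi$ runs from $0$
to $-\pi/18$. For $0<k<p$ define $t_k$ by $p\psi(t_k)=-k\pi/18$. Set
$(\iota_0,\iota_1,\iota_2)=(1,-1,-1)$ and
\[
 \K_j=\{k\in\mathbb Z:\ 0<k<p,\ k\equiv9+6j\ (\mathrm{mod}\ 18)\},
 \qquad \nu_j=|\K_j|.
\]
Thus $\nu_0=\lceil(p-9)/18\rceil$, $\nu_1=\lceil(p-15)/18\rceil$ and
$\nu_2=\lceil(p-3)/18\rceil$.

\begin{theorem}\label{thm:main}
Fix $p\ge4$ and $j\in\{0,1,2\}$ with $(p,j)\ne(9,0)$. There are a
constant $D=D(p)$ and, for all sufficiently large $n$, real numbers
$d_k(n)$, $k\in\K_j$, such that
\begin{equation}\label{eq:signs}
 \sgn c_d=\iota_j\prod_{k\in\K_j}\sgn\bigl(d-d_k(n)\bigr)
 \qquad\bigl(D\le d\le\tfrac32pn^2,\ d\equiv j\ (\mathrm{mod}\ 3)\bigr).
\end{equation}
Each $d_k(n)$ has a complete asymptotic expansion
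\begin{equation}\label{eq:expansion}
 d_k(n)\sim-pF'(t_k)n^2+
 \left(\frac{F'''(t_k)}{2F''(t_k)}-\frac{\psi''(t_k)}{2\psi'(t_k)}\right)n
 +\sum_{r\ge0}\frac{D_{k,r}}{n^r}.
\end{equation}
In particular $\sigma_j(p)$ is finite, and for large $n$
\begin{equation}\label{eq:countfixed}
 V_0=2\sigma_0+2\nu_0\quad(p\ne9),\qquad
 V_1=V_2=\sigma_1+\sigma_2+\nu_1+\nu_2.
\end{equation}
\end{theorem}

The coefficients of degree below $D$ do not depend on $n$, and those of
the upper half follow by reciprocity. For $4\le p\le8$, the transition
centre of \cite{J3} consists of the first four terms of $(d_3(n)-2)/3$.
Formula \eqref{eq:expansion} shortens the undetermined interval from
$O(n^{-2})$ to $O(n^{-A})$ for every $A$. We also obtain the full range
of the single transition.

\begin{corollary}\label{cor:range}
One has $V_2(p,n)=1$ for all large $n$ if and only if $4\le p\le15$.
\end{corollary}

The next theorem is uniform in the power. Put $\omega=\e^{2\pi\ii/3}$ and
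$M_n=\max_{0\le r\le1}|\arg P_n(\omega r)|$, the argument being continued
from $r=0$.

\begin{theorem}\label{thm:uniform}
There are absolute constants $n_1$ and $p_0$ with the following properties.
\begin{enumerate}
\item For all $n\ge n_1$, all $p\ge4$ with $p\ne9$, and all $j$,
\[
 V_j(p,n)=\frac4\pi M_np+O(1)
\]
with an absolute implied constant. As $n\to\infty$,
$M_n=\pi/18-(1+o(1))\e^{-2\pi\sqrt{n/3}}$.
\item If $p\ge p_0$ and $n\ge\frac3{4\pi^2}\log^2(20p)$, then
\begin{equation}\label{eq:exact}
 V_0=4\nu_0,\qquad V_1=V_2=2\nu_1+2\nu_2-1.
\end{equation}
\item If $p\ge p_0$ and $n_1\le n\le\frac3{4\pi^2}\log^2(p/4)$, then each
$V_j$ is strictly smaller than its value in \eqref{eq:exact}.
\end{enumerate}
\end{theorem}

Part 3 shows that a count valid for every $n$, like the one for $p\le8$,
cannot exist for large $p$. The excluded power is a true exception.

\begin{theorem}\label{thm:nine}
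Let $p=9$, $n\to\infty$, and
$m_*=\frac98n-\frac{9\log3}{8\sqrt2\,\pi}\sqrt n$. In the range
$0\le m\le9n^2/2$, the coefficient $c_{3m}$ is
\begin{itemize}
\item positive if $m\equiv0\pmod3$;
\item negative for $m<m_*-o(\sqrt n)$ and positive for
$m>m_*+o(\sqrt n)$, if $m\equiv1\pmod3$;
\item zero for $m\le n$ and positive for $m\ge n+O(1)$, if $m\equiv2\pmod3$.
\end{itemize}
Consequently $V_0(9,n)=\frac32n-\frac{3\log3}{2\sqrt2\,\pi}\sqrt n+o(\sqrt n)$.
\end{theorem}

We have not computed the constants $n_1$ and $p_0$, or the threshold for
$n$ in Theorem~\ref{thm:main}, so our results do not replace those of
\cite{J3} for small $n$. We expect \eqref{eq:exact} to hold for every
$p\ge4$, $p\ne9$, once $n$ is large. For the finitely many powers
$10\le p<p_0$ we prove it only as a lower bound (Lemma~\ref{lem:descartes}),
apart from the cases in Corollary~\ref{cor:range}. For these powers
\eqref{eq:countfixed} reduces the question to the infinite product.

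The proof follows the argument of the upper half of Cauchy's integral as
the degree varies. This argument falls from a turning point near $d=p/12$
to almost $-p\pi/18$ and then returns to $0$. Its monotonicity bounds the
number of sign changes from above, and Descartes' rule gives a matching
bound from below. Reading the signs from the phase at the two dominant
arcs is the method of \cite{WK}. The expansion in
Section~\ref{sec:compact} continues that of \cite{J3}. When
$p\equiv3\pmod6$ the two arcs cancel in one residue class. There we
expand $P_n/P$ and shift the degree by $3n$, as Ma \cite{Ma} and Jiang
\cite{J5} do in related cancelling classes. Lemma~\ref{lem:bessel} is a
uniform version of the leading part of the Rademacher--Zuckerman series
\cite{RZ}, and the turning point is a coalescence of saddles of the kind
studied in \cite{CFU}.

\section{The dominant arcs and their phase}\label{sec:phase}
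\subsection{Modulus and phase}
Put $\kappa=4\pi^2/9$, and let $\chi$ be the nontrivial character modulo
$3$. A prime on a sum means $1\le k\le3n$, $3\nmid k$. With
\[
 \ell(u)=\log(1+\e^{-u}+\e^{-2u}),\qquad
 h(u)=\frac1{2\ii}\log\frac{1-\bar\omega\e^{-u}}{1-\omega\e^{-u}},
\]
we have
\[
 L(z):=\log P_n(\omega\e^{-z})=U(z)+\ii\Phi(z),\qquad
 U(z)=\frac12{\sum}'\ell(kz),\quad \Phi(z)=-{\sum}'\chi(k)h(kz).
\]
Both $U$ and $\Phi$ are real on the real axis. There $h$ decreases and
$h(0)=\pi/6$, so $\Phi(x)\le0$ for $x\ge0$, and $\Phi(0)=0$. To $x\ge0$ we
attach the parameters
\[
 t=nx,\qquad N=(x+1/n)^{-1}.
\]
Implied constants are absolute unless stated otherwise, and $c,C$ denote
positive constants. Estimates involving $N$ are meant for $N$ larger than
an absolute constant $N_0$.

If $|z-x|\le1/(20N)$ and $0\le k\le3n$, then $|kz-kx|\le(kx+3)/20$.
Hence $\omega^{\pm1}\e^{-kz}$ stays away from $[1,\infty)$, and
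$\ell,h,h'$ are $O(\e^{-kx/2})$ at $kz$. We sum over $k$, pairing
$k=3j-2,3j-1$ in $\Phi$, and apply Cauchy's estimate. For each fixed
$r\ge0$ this gives
\begin{equation}\label{eq:sizes}
 U^{(r)}(z)=O(N^{r+1}),\qquad \Phi^{(r)}(z)=O(N^r)
 \qquad(|z-x|\le1/(40N)).
\end{equation}
On the positive axis $\ell,-\ell',\ell''$ are of order $\e^{-u}$, so
\begin{equation}\label{eq:orders}
 U(x)\asymp N,\qquad -U'(x)\asymp N^2,\qquad U''(x)\asymp N^3.
\end{equation}
For fixed $T$, the Euler--Maclaurin formula on the grids $(j+1/3)/n$ and
$(j+2/3)/n$ gives a complete expansion
\begin{equation}\label{eq:EM}
 L(w/n)\sim nF(w)+\ii\psi(w)+\sum_{r\ge1}H_r(w)n^{-r},
\end{equation}
uniformly in a complex neighbourhood of $[0,T]$; compare
\cite[Section 3.1]{J3}. The $H_r$ are analytic. By the symmetry of the
Bernoulli polynomials, the odd powers of $n$ come from $U$ and the even
powers from $\ii\Phi$.

\subsection{The distance from the limiting phase}
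The function $q^{-1}P(q)^{12}=(\eta(\tau)/\eta(3\tau))^{12}$, where
$q=\e^{2\pi\ii\tau}$, is invariant under $\Gamma_0(3)$. Applying
$\tau\mapsto-\tau/(3\tau-1)$ at $\tau=1/3+\ii z/(2\pi)$ gives
\begin{equation}\label{eq:modular}
 \log P(\omega\e^{-z})+\frac z{12}
 =-\frac{\pi\ii}{18}+\log P(\bar\omega\e^{-\kappa/z})+\frac\kappa{12z}
 \qquad(\Rea z>0).
\end{equation}
The constant is fixed by letting $z\to0+$, when $-\sum_{k\ge1}\chi(k)h(kz)$
tends to $-h(0)/3$. We also have
\begin{equation}\label{eq:tail}
 \log\frac{P_n(q)}{P(q)}=\sum_{k\ge1}\frac{q^{3nk}(q^k+q^{2k})}{k(1-q^{3k})}.
\end{equation}
These two formulas give $\delta:=\Phi+\pi/18=\delta_1+\delta_2$ for
$\Rea z>0$, where
\begin{equation}\label{eq:delta}
 \delta_1(z)=\frac{\sqrt3}2\sum_{k\ge1}\frac{\chi(k)}{k(1+2\cosh(k\kappa/z))},
 \qquad
 \delta_2(z)=\frac{\sqrt3}2\sum_{k\ge1}\frac{\chi(k)\e^{-3nkz}}{k(1+2\cosh kz)}.
\end{equation}
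For $z>0$ both series alternate with decreasing terms, so both are
positive. Define
\[
 \Lambda=2\pi\sqrt{n/3},\qquad v=\tfrac12(3t-\kappa/x+\log3).
\]
The parameter $v$ increases with $x$, starting from $-\infty$.

\begin{lemma}\label{lem:phase}
Let $N\ge N_0$, and evaluate $\delta$ at $x$.
\begin{enumerate}
\item If $|v|\ge1$, then $\sgn\delta'=\sgn v$ and
$|\delta'|\asymp N\delta\log(1/\delta)$.
\item If $|v|\le1$, then $\delta=\e^{-\Lambda}(\cosh v+o(1))$ as
$n\to\infty$, $|\delta'|\ll N^2\delta$, and $\delta''\asymp N^4\delta$.
\end{enumerate}
In both cases $(\delta')^2\ll N^2\delta$. Moreover
$\pi/18-M_n=\min_{x\ge0}\delta(x)\sim\e^{-\Lambda}$.
\end{lemma}
\begin{proof}
For bounded $t$ we have $v\le-1$, and \eqref{eq:EM} gives
$\delta\asymp1$ and $-\delta'\asymp N$; note that $\delta\le\pi/18$.
We may therefore assume that $t$ is large, so that $N\asymp1/x$.
As $z\to0$ and $nz\to\infty$ in the sector $|\arg z|\le\pi/4$,
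\begin{equation}\label{eq:deltaasymp}
 \delta_1(z)\sim\tfrac{\sqrt3}2\e^{-\kappa/z},\qquad
 \delta_2(z)\sim\tfrac1{2\sqrt3}\e^{-3nz}.
\end{equation}
By Cauchy's estimate these relations may be differentiated on the real
axis. With $A=\kappa/x$ and $B=3t$, we get $x\delta_1'\sim A\delta_1$,
$x\delta_2'\sim-B\delta_2$ and $\delta_1/\delta_2\sim\e^{2v}$.
Since $B-A=2v-\log3$ and $A,B$ are large, the quotient $(A/B)\e^{2v}$
exceeds $2$ for $v\ge1$ and is below $1/2$ for $v\le-1$. This proves
part 1.

If $|v|\le1$, then $AB=\Lambda^2$ and $B-A=O(1)$. Hence
$A\sim B\sim\Lambda\asymp N$ and $A+B=2\Lambda+o(1)$. It follows that
$\delta_1\sim\frac12\e^{v-\Lambda}$, $\delta_2\sim\frac12\e^{-v-\Lambda}$
and $x^2\delta''\sim\Lambda^2\delta$, which proves part 2.
For $N<N_0$ and large $n$ we have $\delta\ge\delta_1\gg1$. The last
assertions follow.
\end{proof}

\section{Uniform analytic estimates}\label{sec:method}
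For real $d$ define
\begin{equation}\label{eq:I}
 I(d)=\frac1{2\pi\ii}\int_{-\pi\ii/3}^{2\pi\ii/3}
 P_n(\omega\e^{-z})^p\e^{dz}\,dz.
\end{equation}
This is the upper half of Cauchy's integral, so
$c_d=2\Rea(\omega^{-d}I(d))$ for integers $d$. If $\Theta(d)$ is an
argument of $I(d)$, then
\begin{equation}\label{eq:cos}
 c_d=2|I(d)|\cos\bigl(\Theta(d)-2\pi j/3\bigr)\qquad(d\equiv j\bmod3).
\end{equation}
The cosine vanishes exactly when $\Theta=-k\pi/18$ with
$k\equiv9+6j\pmod{18}$. We call these values the \emph{levels} of class $j$.

\subsection{The complementary contour}
For $0\le\rho\le1$ and $n\ge2$,
\begin{equation}\label{eq:radial}
 0\le P_n(\rho)\le1,\qquad
 0\le P_n(-\rho)\le\min\{1+\rho,\ 4(1-\rho^2)\}.
\end{equation}
For the second bound, pair each odd $k\ge5$, or each odd $k\ge7$, with
$k-3$, and use $(1+\rho^k)(1-\rho^{k-3})\le1$. The next lemma is a
qualitative form of the tail bounds in \cite[Section 9]{WK}.

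\begin{lemma}\label{lem:minor}
For every $\eta>0$ there is $c>0$ such that, for large $N$,
\[
 \log|P_n(\e^{-x+\ii\theta})|\le U(x)-cN
 \qquad(0\le\theta\le\pi,\ |\theta-2\pi/3|\ge\eta/N).
\]
\end{lemma}
\begin{proof}
Put $w_k=1/(1+2\cosh kx)$ and $b_k=1+2\cos k\theta$. Then
$|1-\e^{k(-x+\ii\theta)}|^2=\e^{\ell(kx)}(1-w_kb_k)$ and
$w_kb_k\in[-1/3,1]$. On this interval $\log(1-y)\le-y-y^2/3$, so
\[
 2U(x)-2\log|P_n(\e^{-x+\ii\theta})|
 \ge{\sum}'w_kb_k+\frac13{\sum}'w_k^2b_k^2.
\]
The partial sums of the $b_k$ are bounded below. Indeed,
\[
 \sum_{k\le3J,\ 3\nmid k}b_k
 =2J+2\cos(\theta/2)\frac{\sin3J\theta}{\sin(3\theta/2)}.
\]
For $\theta\le\pi/3$ this is nonnegative, because either $3J\theta\le\pi$
or $\sin(3\theta/2)\ge1/J$. For $\theta\ge\pi/3$ it is at least $-C$,
because $2\cos(\theta/2)=1+O(|\sin(3\theta/2)|)$ and the quotient has
modulus at most $2J$. The $w_k$ are nonincreasing, so Abel summation gives
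$\sum'w_kb_k\ge-C$.

In the second sum keep only $k\le3\lfloor N\rfloor$, where $w_k\gg1$.
If $\theta\le1/(3N)$, all these $b_k$ are at least $1$. Otherwise
$\phi=3\theta/2$ has distance $\gg_\eta1/N$ from $\pi\mathbb Z$, and so
$\sum_{k\le3\lfloor N\rfloor}\sin^2k\phi\gg_\eta N$. The multiples of $3$
may be dropped from this sum, since
$|\sin3j\phi|\le2|\sin(3j-1)\phi|+|\sin(3j-2)\phi|$. Finally
$|b_k|\ge|\sin k\phi|$.
\end{proof}

\subsection{The saddle point}
As $x$ runs over $[0,\infty)$, the function $-pU'(x)$ decreases from
$3pn^2/2$ to $0$. To a degree $0<d\le3pn^2/2$ we attach the solution $x$
of $d=-pU'(x)$, and with it $t,N,v$. By \eqref{eq:orders},
$d\asymp pN^2$.

\begin{proposition}\label{prop:saddle}
There is an absolute $\eta>0$ such that, for $N\ge N_0$ and all $p$,
the equation $pL'(z)+d=0$ has a unique solution $z_d$ with
$|z_d-x|\le\eta/N$. One has $I(d)\ne0$, and a smooth branch $\Theta$ of
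$\arg I$ satisfies
\begin{align}
 \Theta(d)&=\Ima\bigl(pL(z_d)+dz_d\bigr)+O(N^{-1})
 =p\Phi(x)+O\bigl(p\Phi'(x)^2N^{-4}+N^{-1}\bigr),\label{eq:T0}\\
 \Theta'(d)&=-\frac{\Phi'(x)}{U''(x)}\bigl(1+O(N^{-1})\bigr)
 +O(p^{-1}N^{-2}),\label{eq:T1}\\
 \Theta''(d)&=\frac{\Phi''(x)+O(N|\Phi'(x)|)}{p|L''(z_d)|^2}
 +O(p^{-2}N^{-4}).\label{eq:T2}
\end{align}
Moreover $\Theta(3pn^2/2)=O(1/n)$.
\end{proposition}
\begin{proof}
By \eqref{eq:sizes} and \eqref{eq:orders},
$L''(z)=U''(x)(1+O(N|z-x|+N^{-1}))$ on the disc, while
$L'(x)+d/p=\ii\Phi'(x)=O(N)$. For small $\eta$, Rouch\'e's theorem gives
a unique solution, and Taylor's formula gives
\[
 z_d=x-\frac{\ii\Phi'(x)}{U''(x)}(1+O(N^{-1})),\qquad
 pL(z_d)+dz_d=pL(x)+dx+\frac{p\Phi'(x)^2}{2U''(x)}(1+O(N^{-1})).
\]
Move the path in \eqref{eq:I} to $\Rea z=x$, adding two horizontal
segments. By \eqref{eq:radial}, \eqref{eq:orders} and
Lemma~\ref{lem:minor}, the integrand outside the disc is
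$O(\e^{pU(x)+dx-cpN})$. Inside the disc move the path through $z_d$,
which is within $O(N^{-2})$ of $x$.

In the variable $\zeta=N(z-z_d)$ the exponent is a constant plus $pN$
times an analytic function that is bounded on a fixed disc. This function
has a critical point at $0$, where its second derivative is of order $1$
and has argument $O(1/N)$. Laplace's method is therefore uniform, with
large parameter $pN$. Applied with the amplitudes $1$, $z-z_d$ and
$(z-z_d)^2$, it gives
\begin{gather*}
 I(d)=\frac{\e^{pL(z_d)+dz_d}}{\sqrt{2\pi pL''(z_d)}}
 \Bigl(1+O\Bigl(\frac1{pN}\Bigr)\Bigr),\\
 \frac{I'}I=z_d+O\Bigl(\frac1{pN^2}\Bigr),\qquad
 \Bigl(\frac{I'}I\Bigr)'=-\frac1{pL''(z_d)}+O\Bigl(\frac1{p^2N^4}\Bigr).
\end{gather*}
Since $L''(z_d)=L''(x)+O(N|\Phi'(x)|)$, taking imaginary parts proves
\eqref{eq:T0}--\eqref{eq:T2}. For $d=3pn^2/2$, reciprocity makes
$pL(z)+dz$ real on the imaginary axis near $0$. By uniqueness $z_d$ lies
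on that axis, and the first form of \eqref{eq:T0} gives the last claim.
\end{proof}

\section{The compact range and the transition points}\label{sec:compact}
In this section $p$ is fixed, and constants may depend on it. Choose $T$
with $p\e^{-3T}\le1/20$. Then $0<p\psi(T)+p\pi/18<1/20$, so every $t_k$
with $0<k<p$ an integer lies in $(0,T)$.

\begin{proposition}\label{prop:compact}
For large $n$, the function $\Theta$ increases strictly on
$[-pn^2F'(T),3pn^2/2]$, from $p\psi(T)+o(1)$ to $o(1)$. For each integer
$0<k<p$, the solution $d_k(n)$ of $\Theta(d)=-k\pi/18$ in this interval
has the expansion \eqref{eq:expansion}.
\end{proposition}
\begin{proof}
Here we parametrize the degree by $d=-pn^2F'(t)$, $0\le t\le T$. By
\eqref{eq:EM}, this $t$ differs from $nx$ by $o(1)$. Integrate on
$\Rea z=t/n$. By \eqref{eq:radial} and Lemma~\ref{lem:minor}, only the
segment $|\Ima z|\le\eta/n$ matters. On it, \eqref{eq:EM} presents the
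integrand in the variable $w=nz$ as $\e^{pn(F(w)-F'(t)w)}$ times an
analytic amplitude with a complete expansion. Laplace's method gives,
uniformly in $t$,
\[
 I(d)\sim\frac{\e^{pnF(t)+dt/n+\ii p\psi(t)}}{\sqrt{2\pi pn^3F''(t)}}
 \Bigl(1+\sum_{r\ge1}\frac{A_r(t)}{n^r}\Bigr)
\]
with smooth $A_r$. The usual first correction for an amplitude $b$
contains the terms $-b''/(2pF''b)+F'''b'/(2p(F'')^2b)$, and its other terms
are real here. With $b=\e^{\ii p\psi}$ we obtain
\begin{equation}\label{eq:Thetaexp}
 \Theta(d)\sim p\psi(t)+\sum_{r\ge1}\frac{\Theta_r(t)}{n^r},\qquad
 \Theta_1=-\frac{\psi''}{2F''}+\frac{F'''\psi'}{2(F'')^2}.
\end{equation}
The branch is the one in \eqref{eq:T0}. The same computation with the
extra factor $w/n$ gives
\[
 \frac{I'(d)}{I(d)}=\frac tn+\frac1{n^2}
 \left(\frac{F'''}{2p(F'')^2}-\frac{\ii\psi'}{F''}\right)+O(n^{-3}).
\]
Hence $\Theta'(d)=n^{-2}(-\psi'/F''+O(1/n))>0$. Since $\psi'\ne0$, the
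equation $\Theta=-k\pi/18$ can be solved order by order in
\eqref{eq:Thetaexp}. This gives a complete expansion
$t\sim t_k-\Theta_1(t_k)/(p\psi'(t_k)n)+\cdots$. Substitution in
$d=-pn^2F'(t)$ proves \eqref{eq:expansion}.
\end{proof}

For $k=3$, the conditions that define the constants in
\cite[Section 2]{J3} are the first instances of these order-by-order
equations.

\section{The edge range}\label{sec:edge}
We now treat small values of $d/p$. Put
\[
 s=p/12,\qquad \lambda=d/s-1,\qquad f_n(z)=12L(z)+z,\qquad
 g(w)=12\log P(\bar\omega\e^{-w})+w.
\]
The integrand of \eqref{eq:I} is $\exp(s(f_n(z)+\lambda z))$. Locally
uniformly in $\Rea z>0$, $f_n$ tends to $f=f_\infty$, and
$f(z)=g(\kappa/z)-2\pi\ii/3$ by \eqref{eq:modular}.

\subsection{A theta function and a modular contour}
We use the classical identities
\[
 \vartheta(q):=\sum_{k,l\in\mathbb Z}q^{k^2+kl+l^2}
 =1+6\sum_{k\ge1}\rho_kq^k,\quad \rho_k=\sum_{l\mid k}\chi(l),\qquad
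 \vartheta(q)^2=1-12\frac{qP'(q)}{P(q)}.
\]
They give $f'(z)=\vartheta(\omega\e^{-z})^2$ and
$g'(w)=\vartheta(\bar\omega\e^{-w})^2$. Let
\[
 x_0=\pi/\sqrt3,\qquad r_0=\e^{-x_0}<1/6,\qquad z_0=x_0-\pi\ii/3.
\]
Then $\kappa/z_0=\bar z_0$ and $\omega\e^{-z_0}=-r_0$.

\begin{lemma}\label{lem:theta}
One has $\vartheta(-r_0)=0$, $\vartheta'(-r_0)>0$, and $\vartheta(-r)>0$
for $0<r<r_0$. For $0<r\le r_0$ and $0<\theta<\pi$:
\begin{enumerate}
\item $0<\arg\vartheta(r\e^{\ii\theta})<\pi/2$, and this argument exceeds
$\pi/6$ if $r=r_0$ and $\theta\ge2\pi/3$;
\item $\log|P(r\e^{\ii\theta})|$ increases strictly with $\theta$. If
$r<r_0$, its second derivative is negative on $[2\pi/3,\pi]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $f(z)=g(\kappa/z)-2\pi\ii/3$ at $z_0$ gives
$\vartheta(-r_0)^2(1+\kappa/z_0^2)=0$, so $\vartheta(-r_0)=0$.
We have $\rho_1=\rho_3=\rho_4=1$, $\rho_2=\rho_5=\rho_6=0$ and
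$0\le\rho_k\le k$. Hence
\[
 \sum_{k\ge2}k^2\rho_kr^{k-1}\le\frac9{36}+\frac{16}{216}
 +\sum_{k\ge7}k^36^{1-k}<0.35.
\]
Thus $\vartheta'>0$ on $[-r_0,0]$, and
$\partial_\theta\Ima\vartheta\le6r(\cos\theta+0.35)$. Since
$|\sin k\theta|\le k\sin\theta$, both $\Ima\vartheta$ and
$-\partial_\theta\Rea\vartheta$ lie between $0.65$ and $1.35$ times
$6r\sin\theta$. Integration from $\theta=\pi$ gives $\Rea\vartheta>0$,
and for $r=r_0$ it gives
$\tan\arg\vartheta\ge\frac{0.65}{1.35}\tan(\theta/2)$. This proves part 1.
Part 2 follows from
$\partial_\theta\log|P|=\frac16\Rea\vartheta\,\Ima\vartheta$.
\end{proof}

Put $G(\xi)=12\log P(-\e^{-\xi})+\xi$. It increases strictly on
$(0,\infty)$, since $G'(\xi)=\vartheta(-\e^{-\xi})^2$. For $\xi\ge x_0$,
Lemma~\ref{lem:theta} shows that $G(\xi)$ is the maximum of $\Rea g$ on
$\Rea w=\xi$. The mean value property and \eqref{eq:radial} give
$\xi<G(\xi)\le\xi+12\e^{-\xi}$ in this range.

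For $\xi\ge x_0$ let $x_1=\kappa/(4\xi)$. The circle $\Rea(\kappa/z)=\xi$
meets the line $\Rea z=x_1$ at $\Ima z=\pm\sqrt3x_1$, and
$\sqrt3x_1\le\pi/3$. Let $\Gamma_\xi$ be the path from $x_1-\pi\ii/3$ to
$x_1+2\pi\ii/3$ that follows this line, except that it goes round the arc
of the circle lying to the right.

\begin{lemma}\label{lem:contour}
On the straight parts of $\Gamma_\xi$ one has $\Rea f\le G(\xi)$.
For $|q|=\e^{-x}$ with $0<x\le2$,
\begin{equation}\label{eq:circle}
 |P(q)|^p\le\exp\bigl(s\kappa/x-sx+p\e^{-\kappa/x}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
With $\tau=1/3+\ii z/(2\pi)$, the number $\e^{\Rea f}$ is the modulus of
$(\eta(\tau)/\eta(3\tau))^{12}$. This function is holomorphic on $X_0(3)$
apart from the cusp $\infty$. By the maximum principle, $\Rea f\le G(\xi)$
at every point whose images $\tau'$ under $\Gamma_0(3)$ all satisfy
$2\pi\Ima\tau'\le\xi$.

Take a point of a straight part, so that $0\le\Rea\tau\le1/2$, and let
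$\gamma$ be the lower left entry of the matrix. For $\gamma=0$ the value
of $2\pi\Ima\tau'$ is $x_1\le\xi$. For $|\gamma|=3$ it is at most
$2\pi\Ima\tau/|3\tau-1|^2=\Rea(\kappa/z)\le\xi$. For $|\gamma|\ge6$ it is
at most $4\pi^2/(36x_1)=\xi$. This proves the first claim. On the whole
line $\Rea z=x$, the same estimates give $2\pi\Ima\tau'\le\kappa/x$, and
\eqref{eq:circle} follows.
\end{proof}

For $m,l>0$ define
\[
 B(m,l)=\operatorname*{Res}_{z=0}\e^{\kappa l/z+mz}
 =\sum_{r\ge0}\frac{(\kappa l)^{r+1}m^r}{r!\,(r+1)!}
 =\sqrt{\kappa l/m}\,I_1(2\sqrt{\kappa lm}),
\]
where $I_1$ is the Bessel function. This is convex in $m$, and
\begin{equation}\label{eq:Basymp}
 B(m,l)\sim\frac{(\kappa l)^{1/4}}{2\sqrt\pi\,m^{3/4}}\e^{2\sqrt{\kappa lm}}
 \qquad(lm\to\infty).
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $m=d-s\ge3s$ and $\xi=\frac12\sqrt{\kappa m/s}$. Uniformly in $p$,
\[
 a_d=2\Rea\Bigl(\e^{-\ii(p\pi/18+2\pi d/3)}
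 \sum_{0\le k<s}a_k\bar\omega^kB(m,s-k)\Bigr)
 +O\bigl(\exp(\sqrt{\kappa sm}+p\e^{-\xi})\bigr).
\]
\end{lemma}
\begin{proof}
Here $\xi\ge x_0$. Take the upper half of Cauchy's integral for $a_d$
along $\Gamma_\xi$. Discard the straight parts and complete the circle.
This changes the integral by $O(\e^{sG(\xi)+mx_1})$, which is within the
stated error. On the circle, expand
$\e^{sg(w)}=\sum_ka_k\bar\omega^k\e^{(s-k)w}$ with $w=\kappa/z$.
For $k\ge s$ the term is bounded and holomorphic inside the circle, so it
contributes nothing. For $k<s$ it is bounded near $0$ outside the circle,
so it contributes its residue at $0$.
\end{proof}

\subsection{The turning point}
\begin{proposition}\label{prop:edge}
Let $\lambda_1$ be a sufficiently large constant, and let $p,n\to\infty$
independently. There is $d_0=(1+o(1))s$ such that $I(d)\ne0$ and
$\Theta'(d)<0$ for $d_0\le d\le(1+\lambda_1)s$. The continuation of the
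branch in Proposition~\ref{prop:saddle} satisfies
\begin{equation}\label{eq:start}
 \Theta(d)=-\pi(d+1)/3+o(1)\qquad(d_0\le d\le d_0+3).
\end{equation}
\end{proposition}
\begin{proof}
We first record a bound on the horizontal parts of the paths. Let
$x'<x_0$. By \eqref{eq:radial}, the convergence $f_n\to f$, and the
monotonicity of $G$, for large $n$ we have
\begin{equation}\label{eq:horizontal}
 \Rea f_n\le G(x_0)-c(x')\quad\text{on }[0,x']-\pi\ii/3
 \text{ and on }[0,x_0]+2\pi\ii/3.
\end{equation}

\emph{The curve of saddles.}
For $\lambda>0$ put $\phi(w)=g(w)+\lambda\kappa/w$, and let $S$ be the
half-strip $w=\xi+\ii y$, $\xi>x_0$, $0<y<\pi/3$. Fix $\xi>x_0$ and consider
\[
 u(y)=\Rea\phi(\xi+\ii y)=12\log\bigl|P(\e^{-\xi+\ii(2\pi/3+y)})\bigr|
 +\xi+\frac{\lambda\kappa\xi}{\xi^2+y^2}.
\]
The last term is concave for $y^2\le\xi^2/3$, so Lemma~\ref{lem:theta}
gives $u''<0$ on $[0,\pi/3]$. It also gives $u(y)\le u(0)$ for
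$-\pi/3\le y\le0$, and $u(y)\le u(\pi/3)$ for $|y|\ge\pi/3$. Thus a
critical point of $\phi$ in $S$ has $\Rea\phi''>0$, and it is the unique
maximum of $\Rea\phi$ on its vertical line.

Solutions of $w\,\vartheta(\bar\omega\e^{-w})=\sqrt{\kappa\lambda}$ are
critical points. At $\lambda=0$ a curve $w(\lambda)$ of solutions leaves
$\bar z_0$ in the direction $\e^{-\pi\ii/6}$, and so enters $S$. By
Lemma~\ref{lem:theta}, the left side is not a positive number anywhere on
the boundary of $S$. It is asymptotic to $w$ as $\xi\to\infty$. As
$\phi''\ne0$, the curve therefore continues in $S$ for all $\lambda>0$,
and $w(\lambda)\sim\sqrt{\kappa\lambda}$ as $\lambda\to\infty$. The
corresponding saddle $\kappa/w(\lambda)$ of $f(z)+\lambda z$ has negative
imaginary part.

\emph{The range $\varepsilon\le\lambda\le\lambda_1$, for fixed $\varepsilon>0$.}
Take $\xi=\Rea w(\lambda)$, and integrate along $\Gamma_\xi$ and two
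horizontal segments. On all straight parts
$\Rea(f_n+\lambda z)\le G(\xi)+\lambda x_1+o(1)$, by
Lemma~\ref{lem:contour} and \eqref{eq:horizontal}. At the saddle,
$\Rea\phi\ge u(\pi/3)\ge G(\xi)+3\lambda x_1$. The function
$f_n+\lambda z$ has a simple saddle $z_d=\kappa/w(\lambda)+o(1)$, and we
adjust the path locally to pass through it. Laplace's method gives
\[
 I(d)=(1+o(1))\frac{\kappa\,\e^{pL(z_d)+dz_d}}{w^2\sqrt{2\pi s\phi''(w)}},
 \qquad \frac{I'(d)}{I(d)}=z_d+o(1),\qquad w=w(\lambda).
\]
Hence $\Theta'<0$. Since $0<\arg w<\pi/6$ and $\Rea\phi''>0$,
\begin{equation}\label{eq:branch}
 \bigl|\operatorname{Arg}\bigl(I(d)\e^{-pL(z_d)-dz_d}\bigr)\bigr|<3\pi/4.
\end{equation}

\emph{The range $\lambda\le\varepsilon$.}
In this step $o(1)$ refers to $\varepsilon\to0$ and $p,n\to\infty$.
By Lemma~\ref{lem:theta}, $f(z)=f(z_0)+\gamma(z-z_0)^3+\cdots$ with
$\gamma>0$. The function $f_n+\pi\ii/3$ is real on the line
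$\Ima z=-\pi/3$. So $f_n''$ has a simple zero $z_0'=z_0+o(1)$ on this
line, and $\lambda_0=-f_n'(z_0')$ is real and $o(1)$. Put
$d_0=(1+\lambda_0)s$. For $\lambda_0\le\lambda\le\varepsilon$ let
$\alpha=\sqrt{3\gamma(\lambda-\lambda_0)}$. There is a saddle
$z_d=z_0'+\ii\alpha(1+o(1))/(3\gamma)$, which for $\lambda=\varepsilon$ is
the one used above. At $z=z_d+\zeta$, the function $f_n+\lambda z$ equals
its critical value plus
\begin{equation}\label{eq:cubic}
 \ii\alpha(1+o(1))\zeta^2+\gamma(1+o(1))\zeta^3+O(\zeta^4).
\end{equation}
Fix a small $\eta>0$. On the rays $\arg\zeta=13\pi/12$ and
$\arg\zeta=\pi/3$, with $|\zeta|\le\eta$, the real part of
\eqref{eq:cubic} is at most $-c(\alpha|\zeta|^2+|\zeta|^3)$.

We connect these rays to the endpoints of \eqref{eq:I}. From $-\pi\ii/3$
go horizontally to $z_0-\eta$, and then along a circular arc to
$z_0+\eta\e^{13\pi\ii/12}$. From $z_0+\eta\e^{\pi\ii/3}$ go horizontally
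to the line $\Rea z=x_0$, follow it up to $x_0+2\pi\ii/3$, and go
horizontally to $2\pi\ii/3$. On these paths $\Rea f_n\le G(x_0)-c$. This
follows from \eqref{eq:horizontal} on the first and last segments, from
the cubic term on the arc, and from Lemma~\ref{lem:theta} on the vertical
line. On the short horizontal segment $\Rea f'<0$, so $\Rea f$ is largest
on the vertical line. These paths, and the links of length $o(1)$ to the
two rays, thus contribute an exponentially small relative error.

Define
\[
 K(a,b)=\int_{\infty\e^{13\pi\ii/12}}^{\infty\e^{\pi\ii/3}}
 \e^{\ii a\zeta^2+b\zeta^3}\,d\zeta\qquad(a,b\ge0,\ a+b>0).
\]
The steepest descent paths $\zeta_\pm(u)$ from $0$, on which the exponent
equals $-u$, satisfy $a\cos2\theta+b|\zeta|\sin3\theta=0$ with
$\theta=\arg\zeta$. They lie in the sectors $[\pi/4,\pi/3]$ and
$[\pi,5\pi/4]$. Integration by parts gives
$K=\int_0^\infty\e^{-u}(\zeta_+(u)-\zeta_-(u))\,du$. Hence $K\ne0$ and
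$0\le\arg K\le\pi/3$, with $\arg K=\pi/6$ when $a=0$.

Now rescale $\zeta$ by $R=(s\alpha)^{1/2}+s^{1/3}$. The pair
$(s\alpha/R^2,s\gamma/R^3)$ stays in a compact set that avoids the origin.
Dominated convergence gives
\[
 I(d)=\frac{1+o(1)}{2\pi\ii}\,\e^{pL(z_d)+dz_d}K(s\alpha,s\gamma),
 \qquad \frac{I'(d)}{I(d)}=z_0+o(1).
\]
So for some fixed $\varepsilon$ and all large $p,n$, we have $I(d)\ne0$,
$\Theta'<0$ and \eqref{eq:branch}.

\emph{The branch.}
By \eqref{eq:modular}, the real parameter $x$ attached to $d$ tends, as
$n\to\infty$, to a value asymptotic to $\sqrt{\kappa/\lambda}$ for large
$\lambda$. The same is true of $\kappa/w(\lambda)$. So at
$\lambda=\lambda_1$ we have $N\ge N_0$, and our saddle is the unique one
of Proposition~\ref{prop:saddle}. By \eqref{eq:T0}, \eqref{eq:branch} and
continuity, $\Theta(d)$ equals $\Ima(pL(z_d)+dz_d)$ plus the principal
argument in \eqref{eq:branch} throughout.
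If $d-d_0\le3$, then $\alpha=O(s^{-1/2})$. The first term is then
$\Ima(pL(z_0')+dz_0')+O(s^{-1/2})=-\pi d/3+o(1)$. Since
$s\alpha=o(s^{2/3})$, the second is $\pi/6-\pi/2+o(1)$. This proves
\eqref{eq:start}.
\end{proof}

\section{The flat range and the cancelling class}\label{sec:flat}
Where $p\delta(x)$ is small, $\Theta$ is close to $-p\pi/18$. We show
that the sign is constant there, even when $-p\pi/18$ is a level.

\begin{proposition}\label{prop:flat}
There is an absolute $N_1$ with the following property. Let $p\ge4$,
$d\equiv j\pmod3$, $N\ge N_1$ and $p\delta(x)\le1/10$. If $(p,j)=(9,0)$,
assume also that $d>6n$. Then $\sgn c_d=\iota_j(-1)^{\nu_j}$.
\end{proposition}

The stated sign is that of $\cos(\Theta-2\pi j/3)$ for $\Theta$ slightly
above $-p\pi/18$. By \eqref{eq:T0} and Lemma~\ref{lem:phase},
\begin{equation}\label{eq:flatphase}
 \Theta(d)+p\pi/18=p\delta(x)+O(1/N)\qquad\text{if }p\delta(x)\le1/10.
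\end{equation}
Since $1/10<\pi/18$, this proves the proposition unless
$p\equiv9+6j\pmod{18}$. Assume this congruence for the rest of the
section. Then $p\equiv3\pmod6$ and $p\ge9$. With
$\beta=p\pi/18+2\pi j/3$, we have $\cos\beta=0$, and the required sign is
$\varsigma=\sin\beta=\pm1$.

\subsection{The infinite product}
Put $Q=q^3$ and $E(q)=\prod_{k\ge1}(1-q^k)$. The cubic theta identities of
Borwein, Borwein and Garvan \cite{BBG} can be written as
\begin{equation}\label{eq:BBG}
 P(q)^3=\sA-\sB,\qquad \sA=\frac{\vartheta(Q)}{E(Q)^2},\qquad
 \sB=\frac{3q}{P(Q)^3},\qquad \sA^3-\sB^3=P(Q)^3.
\end{equation}
Hence the part of $P^9$ in residue class $0$ is $P(Q)^3$, as noted in
\cite{LW} in terms of signs. The part of $P^{15}$ in residue class $1$ is
$-5\sA\sB(\sA^3-\sB^3)=-15q\sA$. Define
\[
 W(d)=[q^d]\,\frac{q+q^2}{1-q^3}P(q)^p=\sum_{k\ge1,\ 3\nmid k}a_{d-k}.
\]

\begin{lemma}\label{lem:stable}
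Let $N\to\infty$, with $d\asymp pN^2$, $p\ll N^2$ and $d\equiv j\pmod3$. Then
\[
 \varsigma W(d)\sim B(d-s,s)/\sqrt3.
\]
If $p\ge15$, then $\varsigma a_d\ge\exp(c\sqrt{pd})$ with an absolute
$c>0$. If $p=9$, then $a_d=O(\e^{\sqrt{\kappa sd}})$.
\end{lemma}
\begin{proof}
Both $p$ and $d$ are $N^{O(1)}$, and the term $p\e^{-\xi}$ in
Lemma~\ref{lem:bessel} is bounded. Cauchy's estimate on $|q|=1/p$ gives
$a_k\ll p^k$. By \eqref{eq:Basymp}, for $k_0\in\{0,1\}$ and $k_0<k<s$,
\[
 B(m,s-k)\le N^{O(1)}\e^{-c(k-k_0)N}B(m,s-k_0)\qquad(m\asymp pN^2).
\]
For $d\equiv j$ the term $k=0$ in Lemma~\ref{lem:bessel} vanishes. This
proves the claim for $p=9$. For $p\ge21$ the term $k=1$ equals
$\sqrt3\,p\varsigma B(d-s,s-1)$. It dominates the later terms. It also
dominates the error, because $2\sqrt{s-1}-\sqrt s\gg\sqrt s$ for
$s\ge7/4$. For $p=15$ we have $\varsigma=-1$, and the formula $-15q\sA$
shows that $-a_d$ is at least the number of partitions of $(d-1)/3$.
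This proves the lower bound.

For the asymptotic of $W$, take $x_d=\sqrt{\kappa s/(d-s)}\asymp1/N$.
By \eqref{eq:circle} and \eqref{eq:Basymp},
\begin{equation}\label{eq:crude}
 |P(q)|^p\le N^{O(1)}B(d-s,s)\e^{-dx_d}\qquad(|q|=\e^{-x_d}).
\end{equation}
So the terms $a_i$ with $i\le d/2$ are negligible in $W(d)$. For
$d/2\le i\le d$, Lemma~\ref{lem:bessel} gives
\[
 a_i=\bigl(2\cos(p\pi/18+2\pi i/3)+O(\e^{-cN})\bigr)B(i-s,s).
\]
The factor $2\cos(\cdot)$ equals $\sqrt3\,\varsigma$ for $i\equiv j-1$ and
$-\sqrt3\,\varsigma$ for $i\equiv j-2$. Write $b(\mu)=B(\mu,s)$. Up to
$o(b(d-s))$, therefore, $\varsigma W(d)/\sqrt3$ is a sum of differences
$b(\mu)-b(\mu-1)$ over $\mu=d-s-1,d-s-4,\dots$. By convexity each
difference lies between $\frac13(b(\mu)-b(\mu-3))$ and
$\frac13(b(\mu+2)-b(\mu-1))$. Both bounds telescope to
$(\frac13+o(1))b(d-s)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flat}}
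It suffices to argue along a sequence of parameters with $N\to\infty$.
The hypothesis $p\delta\le1/10$ and \eqref{eq:EM} force $t\gg1$. Thus
$N\asymp1/x$, $\delta_1(x)\asymp\e^{-\kappa/x}$ and
$\delta_2(x)\asymp\e^{-3t}$.

\emph{Case 1: $N\le\sqrt p$ or $t\le N^{1/3}$.}
We have $\varsigma c_d=2\Ima(\e^{\ii p\pi/18}I(d))$. Since $U$ and $\delta$
are real on the real axis, Lemma~\ref{lem:minor} and \eqref{eq:radial} give
\begin{equation}\label{eq:sine}
 \varsigma c_d=\frac1\pi\int_{|y|\le\eta/N}\e^{pU(z)+dz}\sin(p\delta(z))\,dy
 +O\bigl(\e^{pU(x)+dx-cpN}\bigr),\qquad z=x+\ii y.
\end{equation}
Put $y=u/\sqrt{pU''(x)}$. For small $\eta$, the exponential factor divided
by $\e^{pU(x)+dx}$ is at most $\e^{-u^2/3}$ in modulus, and it tends to
$\e^{-u^2/2}$. We claim that $\delta(z)/\delta(x)\to1$ for each fixed $u$,
and that on the whole segment
\begin{equation}\label{eq:dominate}
 |\delta(z)|\ll\delta(x)\e^{u^2/12},\qquad p|\delta(z)|\le C+u^2/12.
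\end{equation}

By \eqref{eq:delta}, $|\delta_2(z)|\ll\delta_2(x)$ and
$|\delta_2(z)-\delta_2(x)|\ll\delta_2(x)\,t|u|/\sqrt{pN}$. If
$t\le N^{1/3}$, or if $N\le\sqrt p$ and $t\le N^{5/4}$, then
$t/\sqrt{pN}\to0$. In the remaining situation $t>N^{5/4}$, and so
$\delta_2(x)=o(\delta_1(x))$. This deals with $\delta_2$.

On the whole segment $\delta_1(z)=O(\e^{-cN})$. If $N>\sqrt p$, then
$t\le N^{1/3}$, so this is $o(\delta_2(x))$ and the claim follows.
If $N\le\sqrt p$, then
\[
 |\kappa/z-\kappa/x|\ll|u|\sqrt{N/p},\qquad
 \Rea(\kappa/x-\kappa/z)\ll u^2/p.
\]
With \eqref{eq:deltaasymp} this gives the limit and the first bound in
\eqref{eq:dominate}. It gives the second for $u^2\le p$. For $u^2>p$ the
second follows from $\delta(z)=o(1)$.

By \eqref{eq:dominate}, $|\sin p\delta(z)|\ll p\delta(x)\e^{u^2/6}$.
Dominated convergence shows that the main term in \eqref{eq:sine} is
asymptotic to
\[
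 \sqrt{\frac2{\pi pU''(x)}}\;\e^{pU(x)+dx}\sin(p\delta(x))>0.
\]
The error term is smaller. Indeed, either $p\ge N^2$ and
$\delta(x)\gg\e^{-CN}$, or $\delta(x)\gg\e^{-3N^{1/3}}$.

\emph{Case 2: $N>\sqrt p$ and $t>N^{1/3}$.}
Put $d'=d-3n$. By \eqref{eq:tail},
\begin{equation}\label{eq:layers}
 c_d=a_d+pW(d')+[q^d]P(q)^p\mathcal R(q),\qquad
 \mathcal R=\Bigl(\frac{P_n}P\Bigr)^p-1-pq^{3n}\frac{q+q^2}{1-q^3}.
\end{equation}
The series $\mathcal R$ has no terms of degree at most $6n$. Let
$\varepsilon<1/2$ be a small absolute constant.

Suppose that $d'<\varepsilon d$. Then $d<6n$, so $p\ge15$ by hypothesis,
and the last term of \eqref{eq:layers} vanishes. Applying
\eqref{eq:crude} with $\varepsilon d$ in place of $d$ gives
$p|W(d')|\le\exp(C\sqrt{\varepsilon pd})$. For small $\varepsilon$ this is
less than $\varsigma a_d$, by Lemma~\ref{lem:stable}.

Suppose that $d'\ge\varepsilon d$, and let $x'=x_{d'}\asymp1/N$. Then
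$nx'\gg N^{1/3}$, so \eqref{eq:tail} gives
$|\mathcal R|\le N^{O(1)}\e^{-6nx'}$ on $|q|=\e^{-x'}$. By
\eqref{eq:crude}, the last term of \eqref{eq:layers} is at most
$N^{O(1)}\e^{-3nx'}B(d'-s,s)=o(B(d'-s,s))$. Hence
\[
 \varsigma(c_d-a_d)\sim pB(d'-s,s)/\sqrt3.
\]
For $p\ge15$ we also have $\varsigma a_d>0$. For $p=9$ we have $d'>d/2$,
so $a_d=O(\e^{\sqrt{\kappa sd}})=o(B(d'-s,s))$. In both cases
$\varsigma c_d>0$.\qed

\section{Completion of the proof}\label{sec:completion}
\subsection{A fixed power}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ as in Section~\ref{sec:compact}. For
$-pn^2F'(T)\le d\le3pn^2/2$, Proposition~\ref{prop:compact} shows that
$\Theta$ passes each level $-k\pi/18$, $k\in\K_j$, exactly once, and no
other level of class $j$. So \eqref{eq:cos} gives \eqref{eq:signs} there.

For smaller $d$ we have $nx\ge T-o(1)$, and hence $p\delta_2(x)\le1/20$ by
\eqref{eq:delta}. If $D$ is large and $d\ge D$, then also $N\ge N_1$ and
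$p\delta_1(x)\le1/20$. Proposition~\ref{prop:flat} gives the sign
$\iota_j(-1)^{\nu_j}$, in agreement with \eqref{eq:signs}.

Letting $n\to\infty$ shows that $a_d$ has this sign for all $d\ge D$ in
class $j$. Thus the lower half of class $j$ has $\sigma_j+\nu_j$ sign
changes and ends with the sign $\iota_j$. Reciprocity preserves class $0$
and exchanges classes $1$ and $2$, so \eqref{eq:countfixed} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
For $3m>6n$ the preceding proof applies with $\K_0$ empty, and gives
$c_{3m}>0$. For $m\le2n$, \eqref{eq:BBG} and \eqref{eq:layers} give
\[
 c_{3m}=b_m+9W(3(m-n)),\qquad b_m=[q^m]P(q)^3,
\]
where $W(d)=0$ for $d\le0$. By \eqref{eq:BBG}, $b_m$ is positive, negative
or zero according as $m\equiv0,1,2\pmod3$. In the first two cases
Lemma~\ref{lem:bessel} with $p=3$ gives $|b_m|\sim\sqrt3\,B(m,1/4)$.
By Lemma~\ref{lem:stable}, $W(d)\sim B(d,3/4)/\sqrt3$ as $d\to\infty$
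through multiples of $3$. This settles $m\equiv0,2$.

Let $m\equiv1$. If $m-n\le n/20$, then $b_m$ dominates. Otherwise
\eqref{eq:Basymp} gives
\[
 \frac{9W(3(m-n))}{|b_m|}\sim3^{5/4}\Bigl(\frac m{3(m-n)}\Bigr)^{3/4}
 \exp\Bigl(\frac{2\pi}3\bigl(3\sqrt{m-n}-\sqrt m\bigr)\Bigr).
\]
The exponent increases with $m$ and vanishes at $m=9n/8$. At that point
its derivative is $8\pi/(3\sqrt m)$, and the prefactor is $9$. So the
quotient passes $1$ at $m=m_*+o(\sqrt n)$.
Between consecutive multiples of $3$ in the index $m$ there are two sign
changes if a term is negative, and none otherwise. Counting both halves
gives $V_0=\frac43m_*+o(\sqrt n)$.
\end{proof}

\subsection{The count of sign changes}
\begin{lemma}\label{lem:descartes}
For all $n\ge1$ and $p\ge4$ one has $V_j\ge\frac4\pi M_np-O(1)$. If $n$
exceeds an absolute constant and $p\e^{-\Lambda}\le1/20$, then
$V_0\ge4\nu_0$ and $V_1=V_2\ge2\nu_1+2\nu_2-1$.
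\end{lemma}
\begin{proof}
For $r=\e^{-x}$,
\[
 C_j(r):=\sum_{d\equiv j}c_dr^d
 =\tfrac13P_n(r)^p+\tfrac23\e^{pU(x)}\cos(p\Phi(x)-2\pi j/3).
\]
Since $0\le P_n(r)\le1\le\e^{U(x)}$, the sign of $C_j$ is that of the
cosine whenever the latter is $\pm1$. As $r$ goes from $0$ to $1$, $p\Phi$
goes from $0$ to $-pM_n$ and back. So $C_j$ has at least
$2pM_n/\pi-O(1)$ zeros in $(0,1)$. By reciprocity, its zeros in
$(1,\infty)$ correspond to those of $C_{-j}$ in $(0,1)$, the index being
taken modulo $3$. Descartes' rule proves the first claim.

For the second, the levels divide $(-p\pi/18,0]$ into $\nu_j+1$ intervals,
on which the cosine alternates in sign. We need points on the way down and
on the way up at which $C_j$ has these signs. An interval bounded by two
levels contains a point where the cosine is $\pm1$. This applies also to
the lowest interval if $-p\pi/18$ is a level, because
$p\min\delta<0.06$. If it is not a level, use the minimum of $\delta$.
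There the cosine has modulus at least $\sin(\pi/18-0.06)$, and $U$ is
large. For the highest interval use $r=1$, where $P_n(1)=0$, and $r\to0$,
where $C_0,C_1,C_2$ begin with $1$, $-pr$, $\frac12p(p-3)r^2$. These have
the required signs, except for $C_2$ near $0$. So $C_j$ has at least
$2\nu_j-\ind_{j=2}$ zeros in $(0,1)$, and the claim follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The formula for $M_n$ is in Lemma~\ref{lem:phase}. For each fixed
$p\ne9$, Theorem~\ref{thm:main} shows that $V_j$ is bounded in $n$. We may
therefore assume that both $p$ and $n$ exceed large absolute constants.
By Propositions~\ref{prop:saddle} and \ref{prop:edge}, $\Theta$ is smooth
on $[d_0,3pn^2/2]$.

Suppose that $N\ge N_0$, $|v|\ge1$ and $p\delta(x)\ge1/21$.
Lemma~\ref{lem:phase} gives
$p|\Phi'(x)|/N\asymp p\delta\log(1/\delta)\gg\log p$. So the main term in
\eqref{eq:T1} dominates, and $\sgn\Theta'=-\sgn v$. Recall that $v$
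decreases as $d$ increases, and that $\Theta'<0$ in the edge range.
There are two cases.

(a) Let $p\e^{-\Lambda}\le1/20$. By Lemma~\ref{lem:phase}, the degrees
with $p\delta(x)\le1/10$ form an interval, which contains those with
$|v|\le1$. On it $\delta_1(x)\le1/(10p)$, so $N\ge N_1$, and the sign in
each class is constant by Proposition~\ref{prop:flat}. At its endpoints
$-p\pi/18<\Theta<-(p-1)\pi/18$, by \eqref{eq:flatphase}. The function
$\Theta$ decreases before the interval and increases after it. In this
case put $l_j=\nu_j$.

(b) Let $p\e^{-\Lambda}>1/20$. Then $p\delta\ge1/21$ everywhere. For
$|v|\le1$ the main term in \eqref{eq:T2} is positive and of order
$\delta/(pN^2)\gg p^{-2}N^{-2}$, so $\Theta''>0$ there. Thus $\Theta$
decreases to a single minimum and then increases. At the minimum,
\eqref{eq:T1} gives $\Phi'(x)=O(N/p)$, and then \eqref{eq:T0} gives
\begin{equation}\label{eq:min}
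 \min\Theta\ge-pM_n-1/10.
\end{equation}
In this case let $l_j$ be the number of levels of class $j$ in
$[\min\Theta,0)$.

Let $d^*=3m+j$ be the integer of class $j$ in $[d_0,d_0+3)$. Trivially
there are at most $m$ sign changes in class $j$ up to $d^*$. By
\eqref{eq:start},
\[
 \Theta(d^*)=-(18m+6j+6)\pi/18+o(1).
\]
Hence $c_{d^*}\ne0$, and exactly $m+\ind_{j=2}$ levels of class $j$ lie
between $\Theta(d^*)$ and $0$. After $d^*$, each sign change requires
$\Theta$ to pass a level. It passes at most $l_j-m-\ind_{j=2}$ of them on
the way down. It passes at most $l_j$ on the way up, since it ends at
$O(1/n)$. Since $\Theta'=O(N^{-2})$, the last coefficient of the lower
half has the sign $\iota_j$. Therefore the lower half has at most
$2l_j-\ind_{j=2}$ sign changes, and
\[
 V_0\le4l_0,\qquad V_1=V_2\le2l_1+2l_2-1.
\]

In both cases $l_j\le pM_n/\pi+O(1)$, so Lemma~\ref{lem:descartes}
completes part 1. The hypothesis of part 2 is the inequality in (a), and
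then the upper and lower bounds coincide. The hypothesis of part 3 gives
$p\e^{-\Lambda}\ge4$, so $\min\Theta>-p\pi/18+\pi$ by \eqref{eq:min} and
Lemma~\ref{lem:phase}. The lowest level with $k\in\K_j$ is at most $\pi$
above $-p\pi/18$. Hence $l_j\le\nu_j-1$ for every $j$.
\end{proof}

\subsection{The range of the single transition}
\begin{proof}[Proof of Corollary~\ref{cor:range}]
For $p\le3$ there is no sign change \cite{Wang,WK,Ma}. For $p\ge16$ we
have $\nu_1,\nu_2\ge1$, so $V_2\ge2$ by \eqref{eq:countfixed}. For
$4\le p\le15$ we have $\nu_1=0$ and $\nu_2=1$, and it remains to show that
$\sigma_1=\sigma_2=0$.

Write $P^r=X_r-Y_r+Z_r$, where the three terms are supported on the
residue classes $0,1,2$, and let $\succeq$ denote coefficientwise
inequality. Letting $n\to\infty$ in the first two Borwein theorems
\cite{WK} gives $X_1,X_2\succeq0$. In the same way,
\cite[Theorem 1.1]{J3} and reciprocity give $X_r,Y_r,Z_r\succeq0$ for
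$4\le r\le8$. By \eqref{eq:BBG} this holds also for $r=3$. Then
\[
 Z_{r+r'}=X_rZ_{r'}+Z_rX_{r'}+Y_rY_{r'},\qquad Y_{r+3}=\sA Y_r+\sB X_r
\]
show that $Z_p\succeq0$ for $4\le p\le15$ and $Y_p\succeq0$ for
$4\le p\le11$. We saw that $Y_{15}=15q\sA$.

For $p=12,13,14$, use $P^9=P(Q)^3-3\sA\sB P^3$. It gives
\[
 Y_{r+12}=3qX_r+\sA P(Q)^3Y_r+3\sA\sB X_{r+6}\qquad(r=0,1,2).
\]
The middle term vanishes for $r=0$. For $r=1,2$, Euler's pentagonal
theorem bounds the coefficient of $q^{3k+1}$ in $E(q)^r$ by $3(k+1)$ in
modulus. As $P^r=E(q)^r/E(Q)^r$, it follows that
\[
 \sA P(Q)^3Y_r\succeq-\frac{3q\,\vartheta(Q)}{E(Q)E(Q^3)^3(1-Q)^2}.
\]
In a partition into ones and multiples of $3$, replace each part $3k$ by
the parts $3k-1$ and $1$. This map is injective, so
$1/P(Q)\succeq1/((1-Q)E(Q^3))$. Since $X_{r+6}\succeq1$,
\[
 3\sA\sB X_{r+6}\succeq\frac{9q\,\vartheta(Q)}{E(Q)^2E(Q^3)^3(1-Q)^3}.
\]
Adding the two inequalities gives $Y_{r+12}\succeq0$.
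\end{proof}

\end{document}
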